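# Higgs Fields and T-duality of $(p,q)$-Hermitian Geometry in Heterotic String Theories

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when heterotic T-duality maps a $(p,q)$-hermitian geometry with non-Abelian gauge fields to another one. The Buscher-like rule of Sasaki and Shiozawa is in general not hermitian in one chirality. We replace it by an $O(d,d)$ action and compute both torsionful connections of the dual exactly. For a factorized duality, one gauge-invariant 2-form built from the Higgs field gives necessary and sufficient conditions for the dual complex structures to be integrable and to be parallel. In supersymmetric backgrounds with a positive gauge metric, a complex structure parallel for the Hull connection survives only if the Higgs field is covariantly constant. We classify the supersymmetric backgrounds in which it survives all such dualities, and exhibit a $(4,4)$ monopole whose dual is only $(4,1)$, whatever rule is used. We also show that the type II hypercomplex algebra in the doubled space persists in heterotic theories.

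## 1 Introduction

T-duality relates string backgrounds that are distinct as Riemannian manifolds. When the fields are independent of $d$ coordinates, the group $O(d,d)$ mixes the metric with the $B$-field, and its basic element is the factorized duality of Buscher [1]. Extended worldsheet supersymmetry supplies further data. For $\mathcal N=(p,q)$ these are complex structures $J_\pm$, parallel for two connections $\nabla^\pm$ of opposite torsion [2, 3]. The dual is again a geometry of this kind only if the transformed structures are hermitian, integrable and parallel.

In type II theories this is settled for structures invariant under the isometries. The rules were found in sigma models [4, 5] and rederived in generalized geometry [6] and in the doubled formalism [7]. There the generalized complex structures combine with the Born structure into hypercomplex algebras [8]. Later work treats almost hermitian and HKT structures, always with closed torsion [9, 10].

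In heterotic theories the gauge field enters the two chiralities differently. The Buscher rule with non-Abelian gauge fields [11] is an $O(d,d)$ rotation of a shifted metric $\bar g$ [12] and an isomorphism of transitive Courant algebroids [13]. The chirality of the gravitino connection $\nabla^+$ is well understood. Hassan showed that its complex structures are preserved for Abelian gauge fields [5], and Garcia-Fernandez proved that the Killing spinor equations are preserved for non-Abelian ones [14]. The Hull connection $\nabla^-$ is known to transform like a gauge field at leading order in $\alpha'$ [11, 15].

Sasaki and Shiozawa [16] recently proposed rules for both chiralities, namely the type II rules with $g$ replaced by $\bar g$. Their derivation is algebraic and leaves the differential conditions untested. They also concluded that the joint algebra of Born and generalized complex structures has no heterotic counterpart.

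Our aim is to decide exactly when each chirality survives. We correct the rule of [16] for $J_-$ and extend it to all of $O(d,d)$ (Proposition 1). For a factorized duality along $k$, the answer is governed by
$$
\Omega=\langle\Phi,F\rangle-\frac{\langle\Phi,\Phi\rangle}{2|k|^2}\,\big(dk^\flat+\iota_kH\big),\qquad \Phi=A(k),
$$
which decides both integrability and parallelism (Proposition 2). In supersymmetric backgrounds these conditions are rigid enough to be solved (Propositions 3 and 4). To our knowledge, the results on the $\nabla^-$ chirality are new. For $\nabla^+$ we add a converse to the known statements.

Section 2 sets up the geometry. Section 3 derives the rules and the criteria, and discusses the Lorentz sector. Section 4 treats the algebra in the doubled space, Section 5 gives examples, and Section 6 concludes. Two proofs are placed in the appendices.

## 2 Heterotic $(p,q)$-hermitian and generalized geometries

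### 2.1 $(p,q)$-hermitian geometry with gauge fields

We work on a connected coordinate patch $M$ with coordinates $(x^i,y^a)$, $a=1,\dots,d$. All fields, complex structures and vector fields are *invariant*, that is, independent of $y^a$. Let $\mathfrak t$ be the space of constant combinations of the $\partial_a$ and $\mathcal V$ the vertical bundle they span. We call $TM/\mathcal V$ the base and the $g$-orthogonal complement of $\mathcal V$ horizontal.

The gauge algebra $\mathfrak g$ has a non-degenerate invariant form $\langle\,,\rangle$, which absorbs $\alpha'$. Its signature is arbitrary unless stated, so $\mathfrak g$ may contain a Lorentz factor. With $F=dA+\frac12[A\wedge A]$ and $\mathcal D=d+[A,\cdot\,]$, we set
$$
H=dB-\tfrac12\big\langle A\wedge(dA+\tfrac13[A\wedge A])\big\rangle,\qquad dH=-\tfrac12\langle F\wedge F\rangle,\qquad \bar g=g+\tfrac12\langle A,A\rangle. \tag{2.1}
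$$
Both $g$ and $\bar g$ are assumed positive definite. In terms of the Levi-Civita connection $\nabla^0$,
$$
g(\nabla^\pm_XY,Z)=g(\nabla^0_XY,Z)\pm\tfrac12H(X,Y,Z). \tag{2.2}
$$

A $(p,q)$-hermitian structure consists of $p-1$ complex structures $J_+$ and $q-1$ complex structures $J_-$. They are $g$-orthogonal and integrable, and $\nabla^\pm J_\pm=0$. For $p=4$ or $q=4$ they obey the quaternion relations. We say that $J_\pm$ *survives* a duality if its image is orthogonal, integrable and parallel.

We identify a 2-form $\beta$ with the endomorphism given by $g(\beta Y,Z)=\beta(Y,Z)$. It commutes with $J$ exactly when $\beta$ has type $(1,1)$. For $k\in\mathfrak t$, define the Higgs field and two 2-forms by
$$
\Phi_k=A(k),\qquad N^\pm_k=\tfrac12(dk^\flat\pm\iota_kH). \tag{2.3}
$$
Since $k$ is Killing and commutes with invariant fields,
$$
\iota_kF=-\mathcal D\Phi_k,\qquad g(\nabla^\pm_kX,Z)=g(\nabla^\mp_Xk,Z)=N_k^\pm(X,Z). \tag{2.4}
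$$
In particular, $\nabla^\pm_kJ_\pm=0$ says that $N_k^\pm$ has type $(1,1)$ for $J_\pm$.

### 2.2 Generalized geometry and the two connections

For sections $\mathbb X=X+\xi+r$ and $\mathbb Y=Y+\zeta+s$ of $TM\oplus T^*M\oplus\mathfrak g$, the pairing and bracket of gauged double field theory [17] are
$$
\begin{aligned}
\eta(\mathbb X,\mathbb Y)&=\xi(Y)+\zeta(X)+\langle r,s\rangle,\\
[\mathbb X,\mathbb Y]&=X^\mu\partial_\mu\mathbb Y-Y^\mu\partial_\mu\mathbb X+\eta(\partial_\mu\mathbb X,\mathbb Y)\,dx^\mu-[r,s].
\end{aligned} \tag{2.5}
$$
The background defines the lifts
$$
\begin{aligned}
\bar\sigma_\pm X&=X-\iota_XB\mp\bar gX, & \sigma_+X&=\bar\sigma_+X-A(X),\\
\sigma_0r&=r+\langle A,r\rangle, & \sigma_-X&=\sigma_+X+2gX.
\end{aligned} \tag{2.6}
$$
The images of $\sigma_+,\sigma_-,\sigma_0$ are mutually orthogonal and span the bundle. On them $\eta$ restricts to $-2g$, $2g$ and $\langle\,,\rangle$, respectively.

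The connections are components of the bracket, as is known from generalized geometry [14, 18]. In our conventions,
$$
\eta([\sigma_-Y+\sigma_0r,\ \sigma_+X],\ \sigma_+Z)=-2g(\nabla^+_YX,Z)-\langle r,F(X,Z)\rangle, \tag{2.7}
$$
$$
\begin{aligned}
\eta([\sigma_+X,\ \sigma_-Y+\sigma_0r],\ \sigma_-Z+\sigma_0s)={}&2g(\nabla^-_XY,Z)+\langle r,F(X,Z)\rangle\\
&-\langle s,F(X,Y)\rangle+\langle\mathcal D_Xr,s\rangle.
\end{aligned} \tag{2.8}
$$
Moreover, let $J$ be an orthogonal almost complex structure with $\nabla^\pm J=0$. For fields of type $(1,0)$,
$$
\eta([\sigma_\pm Y,\sigma_\pm Z],\sigma_\pm W)=2H(Y,Z,W), \tag{2.9}
$$
and $J$ is integrable exactly when this vanishes. Appendix A proves these statements.

## 3 Gauge-dressed rules and heterotic T-duality

### 3.1 $O(d,d)$ rules for $(p,q)$-hermitian geometry

An element $h\in O(d,d)$ acts on the span of $\partial_a,dy^a$ and fixes $\partial_i$, $dx^i$ and $\mathfrak g$. Only the derivatives $\partial_i$ occur in (2.5) for invariant sections, so $h$ preserves both $\eta$ and the bracket.

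The images of $h\bar\sigma_\pm$ are definite and mutually orthogonal, so they are again graphs over $TM$. This defines the dual fields and two invertible maps $Q_\pm$:
$$
h\bar\sigma_\pm X=\bar\sigma'_\pm(Q_\pm X),\qquad A'(Q_+X)=A(X),\qquad g'=\bar g'-\tfrac12\langle A',A'\rangle. \tag{3.1}
$$
When $h$ exchanges $\partial_y$ and $dy$, this is the Buscher rule of [11] in the conventions of [16].

Both $Q_\pm$ are isometries from $\bar g$ to $\bar g'$ and induce the identity on the base. Since $A$ transforms with $Q_+$, this map is also an isometry from $g$ to $g'$, and $h\sigma_+=\sigma_+'Q_+$. Nothing forces $Q_-$ to be an isometry of $g$.

To repair this, let $S:(TM,\bar g)\to(TM,g)$ be the unique isometry that preserves $\mathcal V$ and induces the positive square root of $g^{-1}\bar g$ on $\mathcal V$ and on the base. Here the restricted and the quotient metrics are used, respectively. The map $S$ depends only on $(g,\bar g,\mathcal V)$, so $S'=Q_+SQ_+^{-1}$. Define
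$$
U=S'Q_-S^{-1}=Q_+R,\qquad R=SQ_+^{-1}Q_-S^{-1}. \tag{3.2}
$$
Then $U$ is an isometry from $g$ to $g'$, and $R$ is a $g$-orthogonal map that fixes horizontal vectors. Our rule is
$$
J'_+=Q_+J_+Q_+^{-1},\qquad J'_-=UJ_-U^{-1},\qquad \omega'_\pm=-g'J'_\pm. \tag{3.3}
$$
The maps $Q_\pm$, and hence $U$, compose under products in $O(d,d)$. For $A=0$ we have $U=Q_-$, which is the type II rule.

### 3.2 Transformation of the connections

The section $h^{-1}\sigma'_-(UY)$ is orthogonal to the image of $\sigma_+$. Therefore
$$
h^{-1}\sigma'_-(UY)=\sigma_-(TY)+\sigma_0(\varphi Y) \tag{3.4}
$$
for some maps $T$ and $\varphi$. The $\mathfrak g$-components give $\varphi=A\circ(T-R)$. We also have $\sigma'_-(UY)=h\sigma_+(RY)+2g'UY$, so $(T-R)Y$ is the vector part of $2h^{-1}(g'UY)$.

If $Y$ is horizontal, $g'UY$ is a combination of the $dx^i$. It is fixed by $h$, so $TY=Y$ and $\varphi Y=0$.

If $Y$ is vertical, $g'UY$ equals $\bar g'S'^{-2}UY$ up to terms in $dx^i$. Using $2\bar g'=\bar\sigma'_--\bar\sigma'_+$, we find
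$$
(T-R)Y=(Q_-^{-1}-Q_+^{-1})S'^{-2}UY=(Q_-^{-1}Q_+-1)S^{-2}RY.
$$
Since $Q_-^{-1}Q_+=S^{-1}R^{-1}S$, this gives
$$
T=R+S^{-1}(R^{-1}-1)S^{-1}R,\qquad \varphi=A\circ(T-R)\qquad\text{on }\mathcal V. \tag{3.5}
$$

Now write (2.7) and (2.8) in the dual background and pull them back by $h$. The result is
$$
g'(\nabla'^+_{UY}Q_+X,Q_+Z)=g(\nabla^+_{TY}X,Z)+\tfrac12\langle\varphi Y,F(X,Z)\rangle, \tag{3.6}
$$
$$
g'(\nabla'^-_{Q_+X}UY,UZ)=g(\nabla^-_XY,Z)+\Delta_X(Y,Z), \tag{3.7}
$$
where the difference tensor is
$$
\begin{aligned}
\Delta_X(Y,Z)={}&g(\nabla^-_XTY,TZ)-g(\nabla^-_XY,Z)+\tfrac12\langle\mathcal D_X\varphi Y,\varphi Z\rangle\\
&+\tfrac12\langle\varphi Y,F(X,TZ)\rangle-\tfrac12\langle\varphi Z,F(X,TY)\rangle.
\end{aligned} \tag{3.8}
$$
These formulas decide whether $J'_\pm$ are parallel. If $J'_+$ is parallel, it is also integrable, because $h\sigma_+=\sigma_+'Q_+$ leaves (2.9) unchanged. We have shown:

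**Proposition 1.** *The rule (3.3) is an action of $O(d,d)$ on almost $(p,q)$-hermitian structures. Starting from a $(p,q)$-hermitian structure, $J_+$ survives if and only if $\langle\varphi Y,F\rangle$ has type $(1,1)$ for all $Y$. The structure $J'_-$ is parallel if and only if $\Delta_X$ has type $(1,1)$ for $J_-$ for all $X$.*

### 3.3 Factorized T-duality and the obstruction form

Take $d=1$ and $k=\partial_y$, and let $h$ exchange $\partial_y$ and $dy$. We drop the subscript $k$ and write
$$
\rho=|k|,\qquad e=k/\rho,\qquad u=\langle\Phi,\Phi\rangle/\rho^2,\qquad m=\bar g_{yy}=\rho^2(1+u/2).
$$
The $y$-component of $Q_\pm X$ is $\mp\bar g(X,k)-B(X,k)$. Hence $\rho'=\rho/m$, $Q_+e=-e'$ and $Ue=e'$, and $R$ is the reflection along $k$. In components,
$$
(UX)^i=X^i,\qquad (UX)^y=\Big(2\frac{\bar g_{yy}}{g_{yy}}\,g_{\mu y}-\bar g_{\mu y}-B_{\mu y}\Big)X^\mu. \tag{3.9}
$$

The rule of [16] agrees with (3.3) for $J_+$. For the other chirality it reads $Q_-J_-Q_-^{-1}$, where
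$$
Q_-=U(1+k\otimes\beta),\qquad \beta=m^{-1}\big\langle\Phi,\ A-\rho^{-2}\Phi\,k^\flat\big\rangle.
$$
It follows that
$$
Q_-^*g'-g=\beta\otimes k^\flat+k^\flat\otimes\beta+\rho^2\beta\otimes\beta.
$$
Since $\beta(k)=0$, this form has exactly one positive and one negative eigenvalue wherever $\beta\neq0$. A $J_-$-invariant symmetric form has even-dimensional eigenspaces. Thus *the rule of [16] is hermitian exactly where the gauge-dependent 1-form $\beta$ vanishes*, and there it agrees with ours.

We turn to the connections. Equation (3.5) gives $Te=(1-\rho^2u/m)\,e$ and $\varphi e=2\rho\Phi/m$. Define
$$
\Omega=\langle\Phi,F\rangle-uN^+. \tag{3.10}
$$
Using (2.4), equations (3.6) and (3.7) reduce to
$$
g'(\nabla'^+_{UY}Q_+X,Q_+Z)=g(\nabla^+_YX,Z)+\frac{\rho}{m}\,g(e,Y)\,\Omega(X,Z), \tag{3.11}
$$
$$
g'(\nabla'^-_{Q_+X}UY,UZ)=g(\nabla^-_XY,Z)+\frac{\rho}{m}\,(e^\flat\wedge\iota_X\Omega)(Y,Z). \tag{3.12}
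$$
The same 2-form therefore controls both chiralities. From (2.1) and (2.4) we have
$$
\iota_kN^\pm=-\tfrac12d\rho^2,\qquad d\langle\Phi,F\rangle=\langle\mathcal D\Phi\wedge F\rangle=\iota_kdH=-2\,dN^+.
$$
Consequently
$$
\iota_k\Omega=-\tfrac12\rho^2du,\qquad d\Omega=(1+u/2)\,\iota_kdH-du\wedge N^+. \tag{3.13}
$$

Integrability requires a separate computation. For $L=Q_+$ or $L=U$, put
$$
\Xi_L(Y,Z)=[Y,Z]-L^{-1}[LY,LZ].
$$
This is a vertical-valued 2-form, because $L$ is the identity on the base. For any $d$ and any vertical field $v$, the formula for the exterior derivative gives
$$
g(\Xi_L,v)=L^*d(Lv)^\flat-dv^\flat. \tag{3.14}
$$
If $J$ is integrable, then $LJL^{-1}$ is integrable exactly when $\Xi_L$ maps pairs of $(1,0)$ vectors to $(1,0)$ vectors. For $d=1$ we have $\Xi_L=\xi_L\,e$ with $e$ real, so the condition is that $\xi_L$ has type $(1,1)$.

On horizontal pairs, $de^\flat=(N^++N^-)/\rho$. On such pairs, (3.12) with $Y=e$ and (3.11) with $X=e$ give
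$$
\frac{N'^+}{\rho'}=\frac{N^+}{\rho}+\frac\rho m\Omega,\qquad \frac{N'^-}{\rho'}=-\frac{N^-}{\rho}.
$$
The mixed components follow from $\iota_e\,de^\flat=-d\log\rho$ and its dual version. For either $L$,
$$
\iota_e\xi_L=d\log m=\iota_e\Big(-\frac2\rho N^\pm-\frac\rho m\Omega\Big),
$$
where the second equality uses (3.13). The reflection $R$ reverses exactly the mixed components of a 2-form. Combining the two parts,
$$
\xi_{Q_+}=-\frac2\rho N^+-\frac\rho m\,\Omega,\qquad \xi_U=-\frac2\rho N^-+\frac\rho m\,R^*\Omega. \tag{3.15}
$$

**Proposition 2.** *Under a factorized T-duality of a $(p,q)$-hermitian geometry:*

1. *$J'_+$ is integrable if and only if it is parallel, and this holds if and only if $\langle\Phi,F\rangle$ has type $(1,1)$ for $J_+$.*
2. *$J'_-$ is integrable if and only if $R^*\Omega$ has type $(1,1)$ for $J_-$.*
3. *$J'_-$ is parallel if and only if $\Omega=f\,k^\flat\wedge(J_-k)^\flat$ for some function $f$. It is then integrable as well.*
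4. *For $q=4$, all three $J_-$ survive if and only if $\Omega=0$.*

The first two statements follow from (3.11) and (3.15), since $N^\pm$ has type $(1,1)$ for $J_\pm$. For the third, $e^\flat\wedge\alpha$ has type $(1,1)$ exactly when $\alpha$ lies in the span of $e^\flat$ and $(J_-e)^\flat$. By (3.12) this must hold for every $\alpha=\iota_X\Omega$, which is the stated condition. In that case $R^*\Omega=-\Omega$ has type $(1,1)$. The fourth statement holds because the three forms $k^\flat\wedge(J_-k)^\flat$ are linearly independent.

Apart from $U$, the only isometry that induces the identity on the base is $Q_+$. One could apply it to $J_-$, although this does not reduce to the type II rule. Reversing the sign of $e'$ in (3.12) gives the difference tensor
$$
e^\flat\wedge\iota_X\xi_{Q_+},\qquad \xi_{Q_+}=-\frac{2\rho}{m}\,C,\qquad C=N^++\tfrac12\langle\Phi,F\rangle. \tag{3.16}
$$
The third statement then holds for this second rule with $C$ in place of $\Omega$.

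### 3.4 Supersymmetric backgrounds

We call a background supersymmetric if it has an invariant spinor $\epsilon\neq0$ with $\nabla^+\epsilon=0$ and $F\cdot\epsilon=0$. By (2.4), $\nabla^+_k\epsilon=0$ implies $N^+\cdot\epsilon=0$. Hence $\Omega\cdot\epsilon=0$.

Clifford multiplication by $k^\flat\wedge(J_-k)^\flat$ is invertible. The function $f$ in Proposition 2 must therefore vanish, and $J_-$ survives exactly when $\Omega=0$. Equation (3.13) then gives
$$
du=0,\qquad \iota_kdH=\langle\mathcal D\Phi\wedge F\rangle=0. \tag{3.17}
$$

Next, multiply $F\cdot\epsilon=0$ by $\mathcal D\Phi$ in the Clifford algebra and contract the gauge indices. The 3-form part of the product vanishes by (3.17). The remaining 1-form $g^{\mu\nu}\langle\mathcal D_\mu\Phi,F_{\nu\lambda}\rangle dx^\lambda$ annihilates $\epsilon$, so it is zero. Evaluating it on $k$ yields
$$
g^{\mu\nu}\langle\mathcal D_\mu\Phi,\mathcal D_\nu\Phi\rangle=0.
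$$
For a positive form this means $\mathcal D\Phi=0$. If in addition $\Phi\ne0$, then $du=0$ makes $\rho$ constant.

**Proposition 3.** *In a supersymmetric background, $J_-$ survives the factorized duality if and only if $\Omega=0$. This requires $\iota_kdH=0$. If $\langle\,,\rangle$ is positive definite, it also requires $\mathcal D\Phi=0$, and $|k|$ must be constant unless $\Phi=0$.*

The same spinor argument shows that the second rule (3.16) requires $C=0$. Since $\iota_kC=-\frac12dm$, this makes $\bar g_{yy}$ constant. For a positive form, no isometry that fixes the base can therefore preserve $J_-$ when $\mathcal D\Phi\neq0$ and $\bar g_{yy}$ varies.

With several isometries the conditions can be solved completely. The proof is given in Appendix B.

**Proposition 4.** *Let the background be supersymmetric and $\langle\,,\rangle$ positive definite. Then $J_-$ survives the factorized duality along every non-zero $k\in\mathfrak t$ if and only if one of the following holds for all $k$ simultaneously:*

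1. *$\Phi_k=0$.*
2. *$\mathcal D\Phi_k=0$, $|k|$ is constant, and $N^+_k=\langle\Phi_k,F\rangle=0$.*
3. *$\mathcal D\Phi_k=0$, $|k|$ is constant, $\langle\Phi_k,\Phi_k\rangle=u|k|^2$ and $\langle\Phi_k,F\rangle=uN_k^+$, with a single constant $u>0$.*

*In each case $J_-$ survives every $h\in O(d,d)$ under (3.3).*

### 3.5 The Lorentz sector

Let $\mathfrak g=\mathfrak g_{\rm YM}\oplus\mathfrak{so}(D)$, where $D=\dim M$, with a negative form on the second factor. Take the second component $\Theta$ of $A$ to be the connection form of $\nabla^-$ in an invariant orthonormal frame. Propositions 1 and 2 apply without change.

As a gauge field, $\Theta$ transforms by $\Theta'(Q_+X)=\Theta(X)$. By (3.12), the Hull connection of the dual, in the frame transported by $U$, is instead
$$
\Theta(X)+\frac\rho m\,e^\flat\wedge\iota_X\Omega.
$$
Thus *the identification of $\Theta$ with the Hull connection is preserved exactly, in this frame, if and only if $\Omega=0$.* Since $\Omega=O(\alpha')$, this recovers the leading-order statement of [11, 15] and gives its exact remainder.

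For the standard embedding, the two sectors cancel in $\langle\Phi,\Phi\rangle$ and in $\langle\Phi,F\rangle$. Then $\Omega=0$ and both chiralities survive.

## 4 Algebra of the dressed structures in doubled space

In [16] each fundamental form is dressed by its own polar decomposition. This produces a different metric for each complex structure and spoils the quaternion relations. The single map $S$ avoids both problems. Define
$$
\hat J_\pm=S^{-1}J_\pm S. \tag{4.1}
$$
These structures are all orthogonal for the one metric $\bar g$, and they obey every algebraic relation that the $J_\pm$ obey. By (3.2) and (3.3) they transform by the type II rule,
$$
\hat J'_\pm=Q_\pm\hat J_\pm Q_\pm^{-1}. \tag{4.2}
$$

On $TM\oplus T^*M$ introduce
$$
\hat{\mathcal I}_\pm\bar\sigma_\pm=\bar\sigma_\pm\hat J_\pm,\qquad \hat{\mathcal I}_\pm\bar\sigma_\mp=0,\qquad \overline{\mathcal G}\bar\sigma_\pm=\mp\bar\sigma_\pm,\qquad \mathcal K\bar\sigma_\pm=\bar\sigma_\mp. \tag{4.3}
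$$
Here $(\overline{\mathcal G}\mathcal K,\overline{\mathcal G},\mathcal K)$ is the Born structure of $(\bar g,B)$. Equations (3.1) and (4.2) show that $\hat{\mathcal I}_\pm$ and $\overline{\mathcal G}$ transform by conjugation with $h$. As in type II theories, the polarization $\mathcal K$ is chosen anew in each duality frame.

The map $\bar\sigma_\pm X\mapsto SX\mp gSX$ conjugates all the operators (4.3) at once into the type II operators built from $(g,J_\pm)$. They therefore generate the same algebra as in [8], for every $(p,q)$. For $p=q=4$, for instance, the combinations $\mathcal J_a^{(\pm)}=\hat{\mathcal I}_{+,a}\pm\hat{\mathcal I}_{-,a}$ satisfy the split-bi-quaternion relations
$$
\mathcal J^{(\pm)}_a\mathcal J^{(\pm)}_b=-\delta_{ab}+\epsilon_{abc}\mathcal J_c^{(+)},\qquad
\mathcal J^{(\pm)}_a\mathcal J^{(\mp)}_b=\delta_{ab}\overline{\mathcal G}+\epsilon_{abc}\mathcal J_c^{(-)}. \tag{4.4}
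$$
The chiral structure $\overline{\mathcal G}$ is shared with the Born structure, so the negative conclusion of [16] depends on the dressing chosen there. These statements are pointwise. We do not claim that $\hat J_\pm$ is integrable.

## 5 Examples

In this section $\langle\,,\rangle$ is positive definite and, as in [16], the Lorentz sector is omitted. We use one four-dimensional formula. If $g=w\,g_0$ and $H=\varepsilon*_gd\log w$ with $\varepsilon=\pm1$, then in rescaled orthonormal frames
$$
\nabla^\pm_X=\nabla^{g_0}_X+\tfrac12(1\pm\varepsilon*)(d\log w\wedge X^\flat). \tag{5.1}
$$
It follows from the conformal change of the Levi-Civita connection and the identity $\iota_X*\lambda=*(\lambda\wedge X^\flat)$.

### 5.1 A $(4,4)$ geometry with a $(4,1)$ dual

Consider the monopole five-brane [19] with an additional harmonic function $V$ on $\mathbb R^3$:
$$
\begin{aligned}
g&=w\,(d\vec x^{\,2}+dy^2), & H&=*_3dw\wedge dy,\\
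F&=*_3\mathcal D\Phi+\mathcal D\Phi\wedge dy, & w&=V-\tfrac12\langle\Phi,\Phi\rangle>0.
\end{aligned} \tag{5.2}
$$
The Bogomolny equation implies $\nabla^2\langle\Phi,\Phi\rangle=2|\mathcal D\Phi|^2$, where $\nabla^2$ is the flat Laplacian, so the Bianchi identity holds. We use the orientation $dx^{123}\wedge dy$.

Equation (5.1) applies with $\varepsilon=1$. The constant complex structures with anti-self-dual forms are $\nabla^+$-parallel, and those with self-dual forms are $\nabla^-$-parallel. Since $F$ is self-dual, this is a supersymmetric $(4,4)$-hermitian geometry. One finds $m=V$ and
$$
\Omega=\tfrac w2\,(du\wedge dy+*_3du),\qquad C=\tfrac12(dV\wedge dy+*_3dV).
$$

The horizontal part of (3.16) gives the curvature of the dual circle, and so
$$
g'=w'g_{\rm GH},\qquad g_{\rm GH}=V\,d\vec x^{\,2}+V^{-1}\theta'^2,\qquad d\theta'=*_3dV,\qquad w'=w/V. \tag{5.3}
$$
Dual backgrounds of this type are known [20]. Our interest is in their Hull connection.

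By Proposition 2 the three $J_+$ survive. They become the hyperkähler structures of $g_{\rm GH}$, whose forms are self-dual. They are parallel for both $\nabla'^+$ and $\nabla^{\rm GH}$, which fixes $H'=-*d\log w'$. Hence
$$
\nabla'^-_X=\nabla^{\rm GH}_X+\tfrac12(1+*)(d\log w'\wedge X^\flat). \tag{5.4}
$$

Suppose that *any* orthogonal complex structure is $\nabla'^-$-parallel on a connected open set. Its fundamental form is either anti-self-dual or self-dual.

- On anti-self-dual forms, (5.4) equals $\nabla^{\rm GH}$. Then $g_{\rm GH}$ is Kähler in both orientations, so it is locally a product of surfaces. Being Ricci-flat, it is flat.
- On self-dual forms, (5.4) is the Levi-Civita connection of $w'^2g_{\rm GH}$. That metric is then Kähler with $W^+=0$, so it is scalar-flat [21]. This means that $w'$ is harmonic. But $\nabla^2w'=-V|\mathcal D(\Phi/V)|^2$, so $\mathcal D(\Phi/V)=0$.

Now take $V=c+n/|\vec x|$ with $n>0$ and $c>\frac12\sup\langle\Phi,\Phi\rangle$. Let $\Phi$ be the Higgs field of the Prasad–Sommerfield monopole, or simply a non-zero constant Wilson line. Then $g_{\rm GH}$ is the Taub–NUT metric, which is not flat on any open set. The analytic function $|\Phi|/V$ is not constant, so $\mathcal D(\Phi/V)$ does not vanish on any open set either. Both cases are excluded.

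*The dual has no $\nabla'^-$-parallel hermitian structure, even locally.* It is $(4,1)$-hermitian, and no rule for $J_-$ could make it $(4,2)$ or $(4,4)$.

This example also separates the two conditions on $J_-$ in Proposition 2. The form $R^*\Omega$ is anti-self-dual, so the $J'_-$ are integrable although they are not parallel.

### 5.2 A geometry in which both chiralities survive

Let $I_1,I_2,I_3$ be the constant quaternionic structures of $\mathbb R^4$ with self-dual Kähler forms $n_1,n_2,n_3$. Choose commuting $r_1,r_2\in\mathfrak g$ with $\langle r_a,r_b\rangle=u\,\delta_{ab}$. On a torus fibration of the type studied in [22], with $d\theta_a=n_a$ for $a=1,2$, set
$$
g=w\,dx^2+\theta_1^2+\theta_2^2,\qquad H=\theta_a\wedge n_a+*_0dw,\qquad A=r_a\theta_a. \tag{5.5}
$$
The Bianchi identity is $\nabla^2w=-4-2u$, which has positive solutions on a ball.

Here $N_a^+=n_a$ and $N^-_a=0$. By (2.4) and (5.1), $\nabla^+$ fixes the generators $k_a$ and takes values in self-dual forms on the base. Since $F$ is also self-dual, the background is supersymmetric.

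Put $J_\pm k_1=k_2$. On horizontal vectors, let $J_+$ be a constant anti-self-dual structure and $J_-=I_3$. Then $\nabla^+J_+=0$. Also $\nabla^-J_-=0$, because $\nabla^-_Xk_a=w^{-1}I_aX$ for horizontal $X$ and the horizontal block of $\nabla^-$ is anti-self-dual. Both structures are integrable, since $n_1+in_2$ has type $(1,1)$ for $J_+$ and type $(2,0)$ for $J_-$.

Finally, $\langle\Phi_k,F\rangle=uN_k^+$ for all $k$. This realizes the third case of Proposition 4 with $F\neq0$. The whole $O(2,2)$ orbit is $(2,2)$-hermitian.

## 6 Conclusion and discussions

We have given an $O(d,d)$ rule for heterotic $(p,q)$-hermitian structures that is hermitian in both chiralities and retains the type II algebra in the doubled space. The differential conditions behave differently from the algebraic ones. Equation (3.4) shows the reason: the duality tilts the tangent bundle inside $TM\oplus\mathfrak g$, so the Hull connection acquires components of the gauge curvature. For a factorized duality the tilt is measured by $\Omega$, and we obtained necessary and sufficient conditions for each structure to survive.

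The analysis is local and assumes invariant complex structures. It is exact for the Buscher rule (3.1), with the Lorentz connection treated as a gauge field, and does not include further $\alpha'$ corrections to that rule. In general dimension our negative results concern maps that fix the base, while the monopole example excludes every rule. It remains open whether a rule-independent criterion exists in higher dimensions, and how the criteria change when the isometry rotates the complex structures.

## Appendix A. Bracket identities

Put $\sigma=\frac12(\sigma_++\sigma_-)$, so that $\sigma_\pm X=\sigma X\mp gX$. The image of $\sigma$ is isotropic and orthogonal to that of $\sigma_0$. We claim that
$$
[\sigma X+\xi,\sigma Y+\zeta]=\sigma[X,Y]-\sigma_0F(X,Y)-H(X,Y,\cdot)+L_X\zeta-\iota_Yd\xi, \tag{A.1}
$$
$$
[\sigma X+\xi,\sigma_0r]=-[\sigma_0r,\sigma X+\xi]=\sigma_0\mathcal D_Xr+\langle r,\iota_XF\rangle. \tag{A.2}
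$$
The vector parts, the $\mathfrak g$-parts and the terms in $\xi,\zeta$ are read off from (2.5). The remaining 1-form in (A.1) is tensorial and is found by pairing with $\sigma Z$. On coordinate fields,
$$
\begin{aligned}
\eta([\sigma\partial_\mu,\sigma\partial_\nu],\sigma\partial_\lambda)
&=-(dB)_{\mu\nu\lambda}+\tfrac12\sum_{\rm cyc}\langle A_\mu,\partial_\nu A_\lambda-\partial_\lambda A_\nu\rangle+\langle A_\mu,[A_\nu,A_\lambda]\rangle\\
&=-H_{\mu\nu\lambda}.
\end{aligned}
$$
The 1-form in (A.2) follows from the invariance of $\eta$, which gives $\eta([\sigma X,\sigma_0r],\sigma Z)=-\eta(\sigma_0r,[\sigma X,\sigma Z])$. The two orders in (A.2) differ by a sign because $[\mathbb X,\mathbb Y]+[\mathbb Y,\mathbb X]=d\,\eta(\mathbb X,\mathbb Y)$.

Equations (2.7) and (2.8) now follow from the Koszul formula
$$
2g(\nabla^0_XY,Z)=g([X,Y],Z)+(L_XY^\flat)(Z)+dX^\flat(Y,Z).
$$

For $(1,0)$ fields all inner products vanish, and (A.1) gives
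$$
\eta([\sigma_\pm Y,\sigma_\pm Z],\sigma_\pm W)=-H(Y,Z,W)\mp\sum_{\rm cyc}g([Y,Z],W).
$$
If $\nabla^\pm J=0$, the torsion of $\nabla^\pm$ gives $g([Y,Z],W)=\mp H(Y,Z,W)$. This proves (2.9). Since $T^{1,0}$ is maximal isotropic, $J$ is integrable exactly when $g([Y,Z],W)=0$ for all $(1,0)$ fields.

## Appendix B. Proof of Proposition 4

Each of the three cases gives $\Omega_k=0$ for all $k$, so $J_-$ survives the factorized dualities by Proposition 3.

Conversely, suppose it survives them all and the first case fails. Proposition 3 gives $\mathcal D\Phi_k=0$ for all $k$. It also makes $|k|$ constant for a dense set of $k$, and hence for all $k$. The condition $\Omega_k=0$ is the polynomial identity
$$
|k|^2\langle\Phi_k,F\rangle=\langle\Phi_k,\Phi_k\rangle N_k^+.
$$
If $N^+$ vanishes identically, we are in the second case. Otherwise some component of $N_k^+$ at some point is a non-zero linear function of $k$. For $d\ge2$ the polynomial $|k|^2$ is irreducible over $\mathbb R$, so it divides $\langle\Phi_k,\Phi_k\rangle$. For $d=1$ this is automatic. We obtain the third case.

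Now let $h$ be arbitrary. In the first case $S=1$ on $\mathcal V$, so $T=1$, $\varphi=0$ and $\Delta=0$. Integrability follows from (2.9), because $h\sigma_-=\sigma'_-U$.

In the other two cases, $F$ and all $N_v^+$ with $v\in\mathfrak t$ are horizontal. For $v,v'\in\mathfrak t$,
$$
2\iota_{v'}N^+_v=-d\big(g(v,v')\big)+d\big(B(v,v')\big)+\tfrac12\langle\Phi_v,\mathcal D\Phi_{v'}\rangle-\tfrac12\langle\Phi_{v'},\mathcal D\Phi_v\rangle.
$$
Thus $B_{ab}$ is constant, as are $g_{ab}$ and $\bar g_{ab}$. The maps $S,R,T,U$ are then constant on $\mathcal V$.

By (2.4), every term of (3.8) vanishes when $Y,Z\in\mathfrak t$. The tensor $\Delta_X$ also vanishes on horizontal pairs. For $v\in\mathfrak t$ and horizontal $Z$,
$$
\Delta_X(v,Z)=\Big(N^+_{(T-1)v}+\tfrac12\langle\Phi_{(T-R)v},F\rangle\Big)(X,Z).
$$
This is zero in the second case. In the third, $S^2=1+u/2$ on $\mathcal V$, so
$$
T-R=S^{-2}(1-R),\qquad T-1=-\tfrac u2S^{-2}(1-R),
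$$
and the two terms cancel. Hence $\Delta=0$ and $J'_-$ is parallel.

It remains to check integrability. The forms $dv^\flat$, $d(Uv)^\flat$ and $N^-_v$ are horizontal, because the fibre metrics are constant. On horizontal pairs, (3.7) gives $N'^+_{Uv}=N^+_v$ and (3.6) gives $N'^-_{Uv}=N^-_{Rv}$. By (3.14), $g(\Xi_U,v)=N^-_{(R-1)v}$. This has type $(1,1)$ for $J_-$, so $J'_-$ is integrable.
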